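\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\Tst}{\mathrm T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Entrance at the origin in high dimensions]{Necessary and sufficient conditions for entrance at the origin of self-similar Markov processes in high dimensions}
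\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a self-similar Markov process in a cone of $\R^d$ can be started from the origin, assuming only that the angular part of its Lamperti--Kiu representation is Harris recurrent. One moment condition on a regeneration cycle is equivalent to the existence of a self-similar entrance law. A second one is equivalent to the right continuity of the resulting process at time zero. The entrance law is unique, and it attracts the process started near the origin exactly in the non-lattice case. No dual process or regularity is needed, and the radial part may oscillate. For closed cones we also prove a criterion, in terms of overshoots, that needs no recurrence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Starting a self-similar Markov process at the origin}

\section{Introduction}

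Fix $\alpha>0$ and a locally compact subset $\cS$ of $\mathbb S^{d-1}$, and let $\cH=\{e^x\theta:x\in\R,\ \theta\in\cS\}$. A Markov process $(X,\{\PP_z:z\in\cH\})$ on this cone is a self-similar Markov process (ssMp) if $(cX_{c^{-\alpha}t})_{t\ge0}$ under $\PP_z$ has law $\PP_{cz}$ for all $c>0$. The Lamperti--Kiu representation \cite{Lam,Kiu,CPR,ACGZ} writes such a process as
\begin{equation}\label{LK}
X_t=e^{\xi_{\varphi(t)}}\Theta_{\varphi(t)}\quad(t<A_\infty),\qquad A_s=\int_0^se^{\alpha\xi_u}\,du,\qquad\varphi=A^{-1},
\end{equation}
where $(\xi,\Theta)$ is a Markov additive process (MAP) on $\R\times\cS$. We start from \eqref{LK}, with a MAP that is not killed, and send $X$ to $0$ at time $A_\infty$ if this time is finite.

Let $(P_t)$ be the semigroup of $X$ on $\cH$. A \emph{self-similar entrance law} is a family $(\mu_t)_{t>0}$ of probability measures on $\cH$ such that $\mu_tP_s=\mu_{t+s}$ and $\mu_t$ is the image of $\mu_1$ under $z\mapsto t^{1/\alpha}z$. It determines the law $\PP_0$ of a scale-invariant Markov process $(X_t)_{t>0}$ with c\`adl\`ag paths in $\cH$. We ask when $\PP_0$ exists, when it starts continuously from $0$, and when it is the limit of $\PP_z$ as $z\to0$.

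Suppose that $\Theta$ is Harris recurrent, positive or null. The path of the MAP can then be cut into cycles at times when $\Theta$ regenerates. For one cycle, of length $R$ and with $\xi_0=0$, put
\begin{equation}\label{YDI}
Y=\xi_R,\qquad D=\sup_{t\le R}\xi_t,\qquad I=\int_0^Re^{\alpha\xi_t}\,dt,
\end{equation}
and
\begin{equation}\label{Psi}
m=\bE Y,\qquad\Psi(y)=\frac{y^2}{my+\bE\big[|Y|\,(|Y|\wedge y)\big]}.
\end{equation}
One may think of $\Psi(y)$ as the number of cycles that $\xi$ needs to travel a distance $y$. It has order $y$ if $m>0$, and order $y^2$ if $m=0$ and $0<\bE Y^2<\infty$. The precise theorems are in Section \ref{sec:main}, after the cycles have been constructed. Leaving aside a degenerate case in which $\xi$ stays bounded at the regeneration times, their conclusions are as follows.

\smallskip
{\it {\bf (E1): Existence and uniqueness.} A self-similar entrance law exists if and only if $\bE|Y|<\infty$, $m\ge0$ and $\bE\Psi(\log^+I)<\infty$. There is never more than one.}

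\smallskip
{\it {\bf (E2): Continuity at time zero.} Under $\PP_0$, almost surely, $X_t\to0$ as $t\downarrow0$ if $\bE\Psi(D)<\infty$, and $\limsup_{t\downarrow0}|X_t|=\infty$ otherwise.}

\smallskip
{\it {\bf (E3): Convergence.} When $\PP_0$ exists, it is the limit of $\PP_z$ as $z\to0$ along every ray if and only if the MAP is non-lattice. If moreover $\bE\Psi(D)<\infty$, the convergence holds in the Skorokhod space on $[0,\infty)$, jointly with the positions just before and at the exit from a ball.}

\smallskip
The next conclusion is the form that the answer is known to take in dimension one.

\smallskip
{\it {\bf (E4): Overshoots.} For a non-lattice Feller MAP whose angle is positive recurrent with full support, convergence of $\PP_z$, convergence of overshoots and tightness of overshoots are all equivalent to $\bE|Y|<\infty$, $m\ge0$, $\bE\Psi(D)<\infty$. If $\cS$ is compact, the first two are equivalent without any recurrence or lattice assumption.}

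\smallskip
{\it {\bf (E5): Explicit form.} If the stationary MAP has integrable local suprema and speed $v>0$, then $\PP_0$ exists and
\[
\EE_0f(X_t)=\frac1{\alpha v}\,\overline\bE\Big[\cI^{-1}f\big((t/\cI)^{1/\alpha}\Theta_0\big)\Big],\qquad\cI=\int_{-\infty}^0e^{\alpha\xi_s}\,ds,
\]
where $\overline\bE$ refers to the two-sided stationary MAP with $\xi_0=0$.}

\smallskip
For positive ssMps the problem was solved in \cite{BC,BY,CC,CKPR,BS}. In the non-lattice case the limit exists exactly when the overshoots of the L\'evy process $\xi$ converge, and this is decided by the integral test of Chow \cite{Chow} and Doney and Maller \cite{DM}. Dereich, D\"oring and Kyprianou \cite{DDK} extended the equivalence and the test to $d=1$. See \cite{DT} for rates of convergence of overshoots when $\cS$ is finite.

In higher dimensions, the only general result we know is that of Kyprianou, Rivero, \c{S}eng\"ul and Yang \cite{KRSY}. It gives eight sufficient conditions. Besides positive recurrence of $\Theta$ and a first moment, they include the Feller property, a dual MAP satisfying a minorisation, regularity of both MAPs, recurrence and moment conditions on the ladder process, and bounds on excursion measures. They force $\xi$ to drift to $+\infty$ at linear speed. We replace them by conditions that are necessary and sufficient, and that cover oscillating $\xi$ and null recurrent $\Theta$.

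Our conclusions differ from those of \cite{KRSY} in two respects. First, that paper describes $\PP_0$ by reversing a conditioned dual process. We have no dual process, and give instead a path version of (E5); when both descriptions apply they agree, by uniqueness. Second, convergence is stated there for unrestricted $z\to0$, whereas we keep $\arg z$ in a compact subset of $\cS$. This is no restriction for closed cones. For other cones some restriction is needed, even under the hypotheses of \cite{KRSY}; see Example \ref{ex:angle}.

We use the splitting technique of \cite{Num,AN}. Its cycles are only one-dependent, an obstacle to fluctuation theory that is pointed out in \cite[Section 1]{AB} and \cite[Section 2.3]{KRSY}. We get around it by regenerating only during steps of bounded displacement. The embedded walk is then within a bounded distance of a martingale with drift, and exit time estimates in the spirit of Pruitt \cite{Pru} replace the Wiener--Hopf factorisation. That cycle maxima must enter the criteria for Markov random walks was observed by Alsmeyer and Buckmann \cite{AB}. Gluing paths along stationary overshoots goes back to Caballero and Chaumont \cite{CC}. The formula in (E5) extends that of Bertoin and Yor \cite{BY}, and our proof of it uses a time substitution like the one in \cite{Ber}.

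Section \ref{sec:prelim} constructs the cycles, Section \ref{sec:test} proves the integral test for the embedded walk, and Section \ref{sec:over} treats its overshoots. The main results are stated in Section \ref{sec:main} and applied in Section \ref{sec:appl}. They are proved in Sections \ref{sec:constr} and \ref{sec:conv}.

\smallskip
Notation: We put $\|\xi\|_t=\sup_{s\le t}|\xi_s|$, $\tau_x^+=\inf\{t\ge0:\xi_t>x\}$ and $\tau_r^\ominus=\inf\{t:|X_t|>r\}$. The \emph{overshoot} at level $x$ is $(\xi_{\tau_x^+}-x,\Theta_{\tau_x^+})$. The spaces $\DD[0,\infty)$ and $\DD(0,\infty)$ of c\`adl\`ag paths in $\R^d$ carry the Skorokhod topology. In the second, convergence means convergence on each interval $[s,t]\subset(0,\infty)$ whose endpoints are continuity points of the limit. The letters $c,c'$ denote positive constants that may change from line to line. References to \cite{KRSY} use the numbering of its arXiv version.

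\part{First passage of Markov additive processes}

\section{Preliminaries}\label{sec:prelim}

\subsection{Regeneration}
Throughout, $(\xi,\Theta)$ is a strong Markov process with infinite lifetime and c\`adl\`ag paths in $\R\times\cS$. Its laws $\bP_{x,\theta}$ depend measurably on the starting point, and $\bP_{x,\theta}$ is the law of $(x+\xi,\Theta)$ under $\bP_{0,\theta}$. Except in Theorem \ref{thm:closed}, we assume the following.
\begin{itemize}
\item[(h1)] $\Theta$ is Harris recurrent. That is, it has a non-zero $\sigma$-finite invariant measure $\pi$ and, from every starting point, almost surely spends infinite time in each set of positive $\pi$-measure.
\end{itemize}
The measure $\pi$ is unique up to a factor, and we normalise it when it is finite. Let $\Gamma_0=0$ and let $\Gamma_1<\Gamma_2<\cdots$ be the points of an independent Poisson process of rate one. We call $[\Gamma_{j-1},\Gamma_j]$ the $j$th \emph{step}. The chain $(\Theta_{\Gamma_j})$ is Harris recurrent with invariant measure $\pi$.

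\begin{lemma}\label{lem:minor}
There are $L,\delta>0$, a Borel set $C$ with $\pi(C)>0$ and a probability measure $\nu$ on $\cS$ such that
\[
U(\theta,\cdot):=\bP_{0,\theta}\big(\Theta_{\Gamma_1}\in\cdot\,,\ \Gamma_1\vee\|\xi\|_{\Gamma_1}\le L\big)\ge2\delta\nu\qquad\text{for all }\theta\in C.
\]
\end{lemma}

\begin{proof}
By the existence of small sets \cite[Theorem 5.2.2]{MT}, there are $k\ge1$, $c>0$ and a probability $\nu_0\ll\pi$ such that $\bP_{0,\theta}(\Theta_{\Gamma_k}\in\cdot)\ge c\nu_0$ for $\nu_0$-a.e.\ $\theta$. Let $u_l(\theta,\theta')$ be a jointly measurable $\nu_0$-density of the absolutely continuous part of $\bP_{0,\theta}(\Theta_{\Gamma_k}\in\cdot\,,\Gamma_k\vee\|\xi\|_{\Gamma_k}\le l)$. Almost everywhere, $u_l$ increases with $l$ to a limit that is at least $c$. Choose $l$ so that $B=\{u_l\ge c/2\}$ has $\nu_0\otimes\nu_0$-measure greater than $3/4$. Then the sets
\[
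C=\big\{\theta:\nu_0\{\theta':(\theta,\theta')\in B\}>\tfrac34\big\},\qquad C'=\big\{\theta'':\nu_0\{\theta':(\theta',\theta'')\in B\}>\tfrac34\big\}
\]
have positive $\nu_0$-measure, and $\int u_l(\theta,\theta')u_l(\theta',\theta'')\nu_0(d\theta')\ge c^2/8$ on $C\times C'$. By the Markov property,
\[
\bP_{0,\theta}\big(\Theta_{\Gamma_{2k}}\in\cdot\,,\ \Gamma_{2k}\vee\|\xi\|_{\Gamma_{2k}}\le2l\big)\ge\tfrac{c^2}{8}\,\nu_0(\cdot\cap C'),\qquad\theta\in C.
\]
On $[0,2l]$ the density of $\Gamma_{2k}$ is at most a constant times that of $\Gamma_1$. So we may take $L=2l$ and $\nu=\nu_0(\cdot\mid C')$.
\end{proof}

Fix $(L,\delta,C,\nu)$ as in the lemma. All that follows holds for every such choice. For $\theta\in C$ let $q(\theta,\cdot)\le1/2$ be a jointly measurable density of $\delta\nu$ with respect to $U(\theta,\cdot)$, and put $q(\theta,\cdot)=0$ otherwise. Attach to each $\Gamma_j$ an independent uniform variable $V_j$, revealed at time $\Gamma_j$. The path together with the pairs $(\Gamma_j,V_j)$ is the \emph{marked path}. The $j$th step is \emph{successful} if it lasts at most $L$, if $\xi$ stays within $L$ of $\xi_{\Gamma_{j-1}}$ during it, and if $V_j<q(\Theta_{\Gamma_{j-1}},\Theta_{\Gamma_j})$. Given the past, a step that starts in $C$ is successful with probability $\delta$, and on success it ends at an angle of law $\nu$.

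There are therefore infinitely many successful steps, which we denote by $[R_n^-,R_n]$, $n\ge0$. Put
\[
S_n=\xi_{R_n^-},\qquad M_n=\Theta_{R_n^-},
\]
and let $\cG_n$ be generated by $R_n^-$ and the marked path up to that time. For $\theta\in C$, let $\bQ_{x,\theta}$ be $\bP_{x,\theta}$ conditioned on success of the first step. Given $\cG_n$, the marked path after $R_n^-$ has law $\bQ_{S_n,M_n}$. Thus $(S_n,M_n)$ is a Markov random walk, which we call the \emph{embedded walk}. Moreover the marked path after $R_n$, recentred so that $\xi$ starts at $0$, has law $\bP_{0,\nu}$ and is independent of $\cG_n$.

The recentred piece on $[R_n,R_{n+1}]$ is the $n$th \emph{cycle}. It has the law of the piece on $[0,R]$ under $\bP_{0,\nu}$, where $R:=R_0$. A \emph{cycle functional} $W$ is a real measurable function of this piece, such as $Y$, $D$ or $\log I$ in \eqref{YDI}. We write $W_n$ for its value on the $n$th cycle. Unadorned $\bP$ and $\bE$ refer to an arbitrary mixture of the $\bP_{x,\theta}$ or of the $\bQ_{x,\theta}$, except that cycle functionals without an index always have their law under $\bP_{0,\nu}$. The construction gives
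\begin{gather}
W_n\text{ has the law of }W,\text{ is independent of }\cG_n\text{ and is }\cG_{n+2}\text{-measurable},\label{indep}\\
|\xi_{R_n}-S_n|\le L,\qquad|S_{n+1}-S_n-Y_n|\le2L,\label{close}\\
\bP(R_n-R_n^-\le\eps\mid\cG_n)\le\eps/\delta\qquad(\eps>0).\label{duration}
\end{gather}
By \eqref{indep}, each of $(Y_{2n})$ and $(Y_{2n+1})$ is i.i.d. Hence $S_n/n\to m=\bE Y$ almost surely whenever $\bE Y^+<\infty$.

Let $N$ be the number of steps in $[0,R]$. Since $\Theta_{\Gamma_N}$ has law $\nu$, the measure $\bE_{0,\nu}\sum_{j<N}\one\{\Theta_{\Gamma_j}\in\cdot\}$ is invariant, so it equals $c_0\pi$ for some $c_0\in(0,\infty)$. For a non-negative functional $\Phi$ of one recentred step, this gives the cycle formula
\begin{equation}\label{cycle}
\bE_{0,\nu}\sum_{j=1}^N\Phi(j\text{th step})=c_0\,\bE_{0,\pi}\Phi(\text{first step}).
\end{equation}
In particular $\bE R=\bE N$ is finite if and only if $\pi$ is.

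We shall also restart the marking at a finite stopping time $s$. Put $\Xi=R_1+\sup_{t\le R_1}|\xi_t-\xi_0|$, and let $\Xi^s$ be its value for the marked path shifted by $s$. Given the past at $s$, it has the law of $\Xi$ under $\bP_{0,\Theta_s}$. Every step of the shifted path except the first is a step of the original path. So there is an index $n$ with
\begin{equation}\label{restart}
s\le R_n^-<R_n\le s+\Xi^s,\qquad\sup_{s\le t\le R_n}|\xi_t-\xi_s|\le\Xi^s.
\end{equation}

\subsection{The test and a martingale}
Suppose that $\bE|Y|<\infty$. Put
\[
Z_n=S_n+\bQ_{0,M_n}[\xi_{R_0}],\qquad\Delta_n=Z_{n+1}-Z_n.
\]
Then $\xi_{R_n}-Z_n$ is bounded by $2L$ and has conditional mean zero given $\cG_n$. Therefore
\begin{equation}\label{mart}
|Z_n-S_n|\le L,\qquad|\Delta_n-Y_n|\le4L,\qquad\bE[\Delta_n\mid\cG_n]=m.
\end{equation}
Let $\phi_y(x)=|x|(|x|\wedge y)$ and $w(y)=\bE\phi_y(Y)$. If $m\ge0$ and $Y$ is not identically zero, define $\Psi$ by \eqref{Psi}, with $\Psi(0)=0$. Since $w(y)$ is non-decreasing and $w(y)/y$ is non-increasing,
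\begin{equation}\label{doubling}
\lambda\Psi(y)\le\Psi(\lambda y)\le\lambda^2\Psi(y)\qquad(\lambda\ge1).
\end{equation}
Consequently $\bE\Psi(W^+)<\infty$ if and only if $\sum_{k\ge0}\Psi(4^k)\bP(W>c4^k)<\infty$ for one, and then every, $c>0$.

\begin{definition}
For a cycle functional $W$, condition $\Tst(W)$ means that
\[
\bE|Y|<\infty,\qquad m\ge0,\qquad Y\text{ is unbounded above},\qquad\bE\Psi(W^+)<\infty.
\]
\end{definition}

When $Y$ is integrable and unbounded above,
\begin{equation}\label{var}
c\,w(y)\le\bE[\phi_y(\Delta_n)\mid\cG_n]\le c'w(y)\qquad(y\ge1).
\end{equation}
The upper bound follows from $\phi_y(a+b)\le4\phi_y(a)+4\phi_y(b)$ and $w(1)>0$. For the lower bound, $\phi_y(\Delta_n)\ge\phi_y(Y_n)/4$ on $\{|Y_n|>8L\}$. Also $\bE[\phi_y(Y);|Y|>8L]$ is at least $w(y)-64L^2$, and at least its positive value at $y=1$.

\subsection{The lattice case}
The MAP is \emph{lattice} if there are $\lambda\ne0$ and a Borel function $g:\cS\to\mathbb C$ with $|g|=1$ such that, for $\pi$-a.e.\ $\theta$ and every $t\ge0$,
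\begin{equation}\label{lattice}
e^{i\lambda\xi_t}g(\Theta_t)=g(\theta)\qquad\bP_{0,\theta}\text{-a.s.}
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\Lambda$ be a function of the sequence $(S_n,M_n)_{n\ge0}$, almost surely defined from every starting point, with $|\Lambda|=1$. Suppose that $\Lambda$ is unchanged when finitely many initial terms are added or removed, and that for some $\lambda\neq0$ it is multiplied by $e^{i\lambda x}$ when $x$ is added to $\xi$. Then the MAP is lattice.
\end{lemma}

\begin{proof}
Put $g(\theta)=\bE_{0,\theta}\Lambda$. Shifting the marked path in time changes only finitely many initial terms of the embedded walk. So the conditional mean of $\Lambda$ given the marked path up to a time $t$, or $\Gamma_j$, is the value of $e^{i\lambda\xi}g(\Theta)$ at that time. Martingale convergence gives $|g(\Theta_{\Gamma_j})|\to1$, and by recurrence $|g|=1$ $\pi$-a.e. If $|g(\theta)|=1$, then $\Lambda=g(\theta)$ $\bP_{0,\theta}$-a.s., and \eqref{lattice} follows. Finally, redefine $g$ to be $1$ where $|g|<1$.
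\end{proof}

The next lemma shows that the unboundedness in $\Tst(W)$ is automatic if $m>0$ or if the MAP is non-lattice.

\begin{lemma}\label{lem:degenerate}
If $Y$ is bounded above, then $\sup_nS_n<\infty$ almost surely. If in addition $m\ge0$, then $m=0$ and the MAP is lattice.
\end{lemma}

\begin{proof}
Call a step a candidate if it would be successful with $2q$ in place of $q$. Given the path and the candidates, these are successful independently with probability $1/2$. Each of them is thus the first successful step with positive conditional probability. If $Y\le c$ almost surely, it follows that under $\bP_{0,\nu}$ we have $\xi\le c$ at the end of every candidate step. From any starting point, therefore, $\xi_{R_n}\le\xi_{R_0}+c$ for all $n$.

If $m\ge0$, the law of large numbers now forces $m=0$. By \eqref{mart}, $Z_n-Z_0$ is a martingale that is bounded above, so $Z_n$ converges. Apply Lemma \ref{lem:tail} to $\Lambda=\exp(i\lim_nZ_n)$.
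\end{proof}

\subsection{Uniform sets}
Call $K\subset\cS$ \emph{uniform} if the laws of $\Xi$ under $\bP_{0,\theta}$, $\theta\in K$, are tight. Single points are uniform.

\begin{lemma}\label{lem:uniform}
If $\theta\mapsto\bP_{0,\theta}$ is weakly continuous on the Skorokhod space and $\pi$ has full support, then compact sets are uniform.
\end{lemma}

\begin{proof}
Choose a compact $C'\subset C$ with $\pi(C')>0$. The sets $\{\theta:\bP_{0,\theta}(\Theta_{\Gamma_1}\in C')\ge1/l\}$, $l\ge1$, are closed and cover $\cS$. By Baire's theorem one of them contains a non-empty open set $O$, and $\pi(O)>0$. After each visit of $(\Theta_{\Gamma_j})$ to $O$, one of the next two steps is successful with probability at least $\delta/l$. Hence
\[
\bP_{0,\theta}(N>k+2)\le\bP_{0,\theta}(\text{fewer than $2j$ visits to $O$ by step $k$})+(1-\delta/l)^j.
\]
The probability on the right is upper semicontinuous in $\theta$ and decreases to $0$ as $k\to\infty$. It therefore does so uniformly on a compact set $K$. Thus $R_0$ is tight over $K$, and so is $R_1$, because $R_1-R_0$ has a fixed law. Finally, $\|\xi\|_t$ is tight over $K$ for each $t$, by Prokhorov's theorem.
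\end{proof}

\section{An integral test for the embedded walk}\label{sec:test}

Let $\sigma_b=\min\{n\ge0:S_n>b\}$.

\begin{proposition}\label{prop:suff}
Suppose that $\Tst(Y)$ holds. Then $\sigma_b<\infty$ almost surely for every $b$. If $\Tst(W)$ holds as well, the random variables
\[
\sum_{n<\sigma_b}e^{\alpha(S_n+W_n-b)}
\]
are tight, uniformly in $b\in\R$ and in the initial law.
\end{proposition}

\begin{proof}
By translation we may take $b=0$. Let $y\ge8L$. By \eqref{mart} and the monotonicity of $\Psi(u)/u$,
\[
\bE[(\Delta_n-y)^+\mid\cG_n]\le\bE[Y;Y>y/2]\le\frac{y/2}{\Psi(y/2)}\,\bE[\Psi(Y);Y>y/2]=:\eps(y).
\]
By $\Tst(Y)$ and \eqref{doubling}, $\eps(y)=o(y/\Psi(y))$ as $y\to\infty$.

Suppose that $Z_0\in[-y,0]$, and let $\eta$ be the first $n$ with $Z_n\notin[-4y,0]$. Then
\begin{equation}\label{overshootbound}
\bE(Z_{\eta\wedge n}-y)^+\le\eps(y)\,\bE(\eta\wedge n).
\end{equation}
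Let $h$ be the convex $C^1$ function that vanishes on $(-\infty,-5y]$ and has $h''=\one_{(-5y,y)}$. For $x\in[-4y,0]$ we have $h'(x)\ge y$ and $h(x+u)-h(x)-h'(x)u\ge\phi_y(u)/2$. By \eqref{mart} and \eqref{var}, $h(Z_n)$ therefore has conditional drift at least $cy^2/\Psi(y)$ before time $\eta$. On the other hand, $h(x)\le18y^2+6y(x-y)^+$ for all $x$. Hence
\[
\frac{cy^2}{\Psi(y)}\,\bE(\eta\wedge n)\le18y^2+6y\,\eps(y)\,\bE(\eta\wedge n).
\]
For large $y$ the last term can be absorbed on the left, which gives $\bE\eta\le c'\Psi(y)$.

Let $p=\bP(Z_\eta>0)$. Optional stopping and \eqref{overshootbound} give
\[
-y\le\bE Z_\eta\le-4y(1-p)+yp+\eps(y)\,\bE\eta=(5p-4)y+o(y).
\]
So $p\ge1/2$ for all large $y$. In particular, wherever $Z$ starts, it becomes positive with probability at least $1/2$. By L\'evy's zero--one law it does so almost surely, and by translation it exceeds every level. Thus $\sigma_0<\infty$.

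A visit of $Z$ to $[-y,0]$ begins a trial of mean length at most $c'\Psi(y)$, which ends above $0$ with probability at least $1/2$. So the mean number of visits to $[-y,0]$ before $Z$ becomes positive is at most $2c'\Psi(y)$. Applying this to $Z-L$ and using \eqref{doubling}, we get, for every initial law,
\[
G(y):=\bE\,\#\{n<\sigma_0:S_n\ge-y\}\le c\,\Psi(y)\qquad(y\ge1).
\]
Now let $\chi(u)=\bE[1\wedge e^{\alpha(W-u)}]$. It is non-increasing, and $\chi(u)\le\bP(W>u/2)+e^{-\alpha u/2}$. Since $W_n$ is independent of $\cG_n$, for $t\ge0$,
\[
\bE\Big[1\wedge\sum_{n<\sigma_0}e^{\alpha(S_n+W_n-t)}\Big]\le\bE\sum_{n<\sigma_0}\chi(t-S_n)\le c\Psi(1)\chi(t)+c\sum_{k\ge0}\Psi(4^{k+1})\chi(t+4^k).
\]
The right side does not depend on the initial law. It is finite by $\Tst(W)$, and tends to $0$ as $t\to\infty$ by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:nec}
Suppose that, for some initial law, every $\sigma_b$ is almost surely finite and $S_{\sigma_b}-b$ is tight as $b\to\infty$. Then $\Tst(Y)$ holds. If moreover a cycle functional $W$ satisfies
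\begin{equation}\label{nohigh}
\liminf_{b\to\infty}\bP\big(S_n+W_n\le b+K\text{ for all }n<\sigma_b\big)>0
\end{equation}
for some $K>0$, then $\Tst(W)$ holds.
\end{proposition}

\begin{proof}
Choose $K_0$ and $a_0$ such that $\bP(S_{\sigma_a}\le a+K_0)\ge1/2$ for $a\ge a_0$. For $j\ge1$ with $b-jK_0\ge a_0$, the walk visits $(b-jK_0,b-(j-1)K_0]$ before $\sigma_b$ with probability at least $1/2$. It crosses $b$ for the first time only once. So \eqref{indep} and \eqref{close} give
\[
1\ge\bE\sum_{n<\sigma_b}\one\{S_{n+1}>b\}\ge\frac12\sum_{j\ge1:\ b-jK_0\ge a_0}\bP(Y>jK_0+2L).
\]
Letting $b\to\infty$ shows that $\bE Y^+<\infty$. As $\sup_nS_n=\infty$, the law of large numbers gives $m\ge0$, and Lemma \ref{lem:degenerate} shows that $Y$ is unbounded above. By \eqref{close}, $W=Y$ satisfies \eqref{nohigh}. It remains to show that \eqref{nohigh} implies $\bE\Psi(W^+)<\infty$.

We first show that the walk needs about $\Psi(y)$ cycles to travel a distance $y\ge1$. Let $h(0)=h'(0)=0$ and $h''=\one_{(-y,y)}$. Then $|h'|\le y$ and $h(x+u)-h(x)-h'(x)u\le2\phi_y(u)$. So $h(Z_n-Z_0)$ has conditional drift at most $cy^2/\Psi(y)$. Since $h\ge y^2/2$ outside $[-y,y]$, optional stopping gives, for every initial law,
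\begin{equation}\label{slow}
\bP\Big(\max_{j\le n}|Z_j-Z_0|>y\Big)\le cn/\Psi(y).
\end{equation}

Fix a large $b$. Call the $n$th cycle \emph{high} if $S_n+W_n>b+K$, and let $\kappa\le\infty$ be the first high index. By \eqref{nohigh}, $\bP(\kappa\ge\sigma_b)\ge p$ for some $p>0$ that does not depend on $b$. The event $\{n\le\kappa+1\}$ involves only the cycles up to $n-2$, so it belongs to $\cG_n$. At most two indices $n\le\kappa+1$ are high. Therefore, with $\overline F(u)=\bP(W>u)$,
\begin{equation}\label{two}
\bE\sum_{n\le\kappa+1}\overline F(b+K-S_n)\le2.
\end{equation}
Choose $K_1$ and $a_1$ such that $\bP(S_{\sigma_a}>a+K_1)\le p/4$ for $a\ge a_1$. Let $y=4^k>4(K_1+2L+1)$ be such that $a:=b-y\ge a_1$. By \eqref{slow}, for a small constant $c>0$, the process $Z$ stays within $y/4$ of $Z_{\sigma_a}$ for the next $c\Psi(y)$ indices with probability at least $1-p/4$. With probability at least $p/2$, this happens together with $S_{\sigma_a}\le a+K_1$ and $\kappa\ge\sigma_b$. In that case all these indices satisfy $b-S_n\in[y/2,2y)$ and $n<\sigma_b\le\kappa$. The intervals $[4^k/2,2\cdot4^k)$ are disjoint, so \eqref{two} gives
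\[
\frac{pc}2\sum_k\Psi(4^k)\,\overline F(2\cdot4^k+K)\le2,
\]
where the sum is over the $k$ just described. Let $b\to\infty$.
\end{proof}

\begin{lemma}\label{lem:TY}
Each of $\Tst(D)$ and $\Tst(\log I)$ implies $\Tst(Y)$.
\end{lemma}

\begin{proof}
Clearly $Y\le D$. Under $\bP_{0,\nu}$ we have $Y\le S_0+L$ and $I\ge e^{\alpha(S_0-L)}(R_0-R_0^-)$. By \eqref{duration}, $\bP\big(I\ge\frac\delta2e^{\alpha(y-2L)}\big)\ge\frac12\bP(Y>y)$. Now use \eqref{doubling}.
\end{proof}

\section{Stationary overshoots of the embedded walk}\label{sec:over}

Assume $\Tst(Y)$ in this section, and put $O_b=(S_{\sigma_b}-b,M_{\sigma_b})$. As a function of the level $b$, this is a time-homogeneous Markov process on $(0,\infty)\times C$. Let $(S_k^+,M_k^+)_{k\ge0}$ be the embedded walk observed at time $0$ and at its successive strict records, and let $H_k=S_k^+-S_{k-1}^+$. By \eqref{close},
\[
\bQ_{0,\theta}(M_1^+\in\cdot)\ge\bQ_{0,\theta}(Y_0>2L,\ M_1\in\cdot).
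\]
The right side depends only on cycle $0$, hence not on $\theta$. It is non-zero because $Y$ is unbounded above. So $M^+$ satisfies Doeblin's condition, and is an aperiodic positive Harris chain. Let $\pi^+$ be its invariant law and $m^+=\bQ_{0,\pi^+}[H_1]$.

We use the Markov renewal theorem \cite{Shu}, \cite[Theorem 2.1]{Als} in the following form. Suppose that $m^+<\infty$, and that there are no $\lambda\neq0$ and measurable $g$ with $|g|=1$ such that
\begin{equation}\label{arith}
e^{i\lambda H_1}g(M_1^+)=g(M_0^+)\qquad\bQ_{0,\pi^+}\text{-a.s.}
\end{equation}
Let $\gamma(\theta,u)$ be measurable, continuous at almost every $u$ for each $\theta$, and such that $\sum_{j\in\mathbb Z}\sup_{j\le u<j+1}|\gamma(\theta,u)|$ is $\pi^+$-integrable. Then, for $\pi^+$-a.e.\ $\theta$,
\begin{equation}\label{MRT}
\lim_{b\to\infty}\bQ_{0,\theta}\Big[\sum_{k\ge0}\gamma(M_k^+,b-S_k^+)\Big]=\frac1{m^+}\iint\gamma(\theta',u)\,du\,\pi^+(d\theta').
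\end{equation}

\begin{proposition}\label{prop:over}
We have $m^+<\infty$, and the probability measure
\[
\rho(f)=\frac1{m^+}\,\bQ_{0,\pi^+}\Big[\int_0^{H_1}f(y,M_1^+)\,dy\Big]
\]
is invariant for $(O_b)$. Let $f$ be bounded and measurable.
\begin{itemize}
\item[(i)] For every initial law, $B^{-1}\int_0^B\bE f(O_b)\,db\to\rho(f)$ as $B\to\infty$.
\item[(ii)] If the MAP is non-lattice and $f(y,\theta)$ is continuous in $y$, then $\bE_{0,\theta}f(O_b)\to\rho(f)$ as $b\to\infty$, uniformly for $\theta$ in any uniform set.
\end{itemize}
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{reward}
\int_{S_0^+}^{S_k^+}f(O_b)\,db=\sum_{j=1}^k\int_0^{H_j}f(y,M_j^+)\,dy.
\end{equation}
The law of large numbers for the positive Harris chain $(M_j^+,H_j)$ holds from every starting point, and gives $S_k^+/k\to m^+$. If $m^+=\infty$, then for each $K$ the proportion of levels $b\in[0,B]$ with $S_{\sigma_b}-b\le K$ tends to $0$ almost surely. This is impossible, since $S_{\sigma_b}-b$ is tight by Proposition \ref{prop:suff} with $W=Y$. So $m^+<\infty$, and \eqref{reward} gives $B^{-1}\int_0^Bf(O_b)\,db\to\rho(f)$ almost surely. This proves (i). Applying (i) to $(y,\theta)\mapsto\bQ_{y,\theta}[f(O_a)]$ shows that $\rho$ is invariant.

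For (ii), suppose first that \eqref{arith} holds. From any starting point, $M^+$ enters an absorbing set of full $\pi^+$-measure on which that identity is valid. So $e^{i\lambda S_k^+}g(M_k^+)$ is eventually constant. Its limit satisfies the hypotheses of Lemma \ref{lem:tail}, because the late records of a sequence that is unbounded above do not depend on its first terms. The MAP would then be lattice.

We may therefore apply \eqref{MRT} to
\[
\gamma(\theta,u)=\one\{u\ge0\}\,\bQ_{0,\theta}[f(H_1-u,M_1^+);H_1>u].
\]
This function has countably many discontinuities in $u$, and is at most $\|f\|_\infty\bQ_{0,\theta}(H_1>u)$ in modulus. We obtain $\bQ_{0,\theta}[f(O_b)]\to\rho(f)$ for $\pi^+$-a.e.\ $\theta$. Since $M^+$ hits every set of full $\pi^+$-measure, bounded convergence gives $\bE_{0,\theta}f(O_b)\to\rho(f)$ for every $\theta\in\cS$.

Finally, let $r_a(\theta)=\sup_{b\ge a}|\bE_{0,\theta}f(O_b)-\rho(f)|$. This function is universally measurable and decreases to $0$ as $a\to\infty$. The Markov property at $R_0$, where the angle has law $\nu$, gives
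\[
|\bE_{0,\theta}f(O_b)-\rho(f)|\le\nu(r_{b/2})+2\|f\|_\infty\,\bP_{0,\theta}(\Xi>b/2)\qquad(b>0).
\]
This proves the uniformity.
\end{proof}

\part{Main results and their proofs}

\section{Assumptions and main results}\label{sec:main}

Besides (h1), some statements use the following conditions.
\begin{itemize}
\item[(h2)] The MAP is non-lattice.
\item[(h3)] The map $\theta\mapsto\bP_{0,\theta}$ is weakly continuous on the Skorokhod space.
\item[(h4)] The measure $\pi$ has full support.
\end{itemize}
Condition (h3) holds for every Feller MAP \cite[Theorem 4.2.5]{EK}.

\begin{theorem}\label{thm:main}
Assume \emph{(h1)}. A self-similar entrance law exists if and only if $\Tst(\log I)$ holds. In that case it is unique, and its law $\PP_0$ has the following properties.
\begin{itemize}
\item[(i)] If $\Tst(D)$ holds, then $\lim_{t\downarrow0}X_t=0$ almost surely. Otherwise $\limsup_{t\downarrow0}|X_t|=\infty$ almost surely.
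\item[(ii)] Under \emph{(h2)}, $\PP_z\to\PP_0$ weakly in $\DD(0,\infty)$ as $z\to0$ with $\arg z$ in a uniform set. This includes convergence along every ray.
\item[(iii)] Under \emph{(h2)} and $\Tst(D)$, the same convergence holds in $\DD[0,\infty)$, jointly with that of $(\tau_r^\ominus,X_{\tau_r^\ominus-},X_{\tau_r^\ominus})$ for any $r>0$. In particular, under each $\bP_{0,\theta}$, the law of $(\xi_{\tau_x^+-}-x,\Theta_{\tau_x^+-},\xi_{\tau_x^+}-x,\Theta_{\tau_x^+})$ converges as $x\to\infty$ to a probability measure that does not depend on $\theta$.
\item[(iv)] If \emph{(h2)} fails, then for $\pi$-a.e.\ $\theta$ the law of $X_1$ under $\PP_{r\theta}$ has no weak limit as $r\to0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:equiv}
Assume \emph{(h1)--(h4)} with $\pi$ finite. The following are equivalent.
\begin{itemize}
\item[(a)] As $z\to0$ with $\arg z$ in any compact subset of $\cS$, $\PP_z$ converges in $\DD[0,\infty)$ to a law under which $X_t\in\cH$ for all $t>0$.
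\item[(b)] Under every $\bP_{0,\theta}$, the times $\tau_x^+$ are finite and the overshoot converges in law in $[0,\infty)\times\cS$ as $x\to\infty$.
\item[(c)] Under some $\bP_{0,\theta}$, the times $\tau_x^+$ are finite and the overshoot is tight in $[0,\infty)\times\cS$ as $x\to\infty$.
\item[(d)] $\bE|Y|<\infty$, $m\ge0$ and $\bE\Psi(D)<\infty$.
\end{itemize}
The limit in \emph{(a)} is then $\PP_0$. Suppose also that $\cS$ is compact. Then $\PP_0$ is the law of every right-continuous process that starts at $0$ and, at positive times, is Markov in $\cH$ with semigroup $(P_t)$. If moreover the MAP is Feller, then $(X,\{\PP_z:z\in\cH\cup\{0\}\})$ is Feller.
\end{theorem}

For the next statement, suppose that $\pi$ is finite and let $\overline\bP$ be the law of the two-sided MAP $(\xi_s,\Theta_s)_{s\in\R}$ with $\Theta$ stationary and $\xi_0=0$. When $\cI=\int_{-\infty}^0e^{\alpha\xi_s}ds$ is finite, put $\overline A_s=\cI+\int_0^se^{\alpha\xi_u}du$, and define $\overline X$ by $\overline X_{\overline A_s}=e^{\xi_s}\Theta_s$. Write $(\mathsf s_u\omega)(t)=u^{-1/\alpha}\omega(ut)$.

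\begin{theorem}\label{thm:drift}
Assume \emph{(h1)} with $\pi$ finite, $\bE_{0,\pi}\|\xi\|_1<\infty$ and $v:=\bE_{0,\pi}\xi_1>0$. Then $\Tst(\log I)$ and $\Tst(D)$ hold. For every bounded measurable $\Phi$ on $\DD(0,\infty)$,
\begin{equation}\label{formula}
\EE_0\Phi(X)=\frac1{\alpha v}\,\overline\bE\big[\cI^{-1}\Phi(\mathsf s_{\cI}\overline X)\big].
\end{equation}
\end{theorem}

Taking $\Phi(\omega)=f(\omega(1))$ and scaling gives (E5). Read backwards from time one, the process in \eqref{formula} is the Lamperti--Kiu transform of the reversed stationary MAP, rescaled to have unit lifetime.

\begin{remark}
The hypotheses (a1)--(a8) of \cite[Section 6]{KRSY} imply (h1)--(h4) and the hypotheses of Theorem \ref{thm:drift}. Here positive recurrence in (a2) is read in the Harris sense, as it is in the examples of that paper. Indeed, (a1) gives (h3), (a2) gives (h1) and (h4), (a5) is our moment condition, and (a6) contains the non-lattice condition. That $v>0$ is deduced from (a7) in the proof of \cite[Lemma 8.5]{KRSY}. So the laws $\PP_0$ constructed there and here coincide.
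\end{remark}

For closed cones, recurrence can be dropped altogether.

\begin{theorem}\label{thm:closed}
Let $\cS$ be compact and assume only \emph{(h3)}. The following are equivalent.
\begin{itemize}
\item[(a)] As $z\to0$, $\PP_z$ converges in $\DD[0,\infty)$ to a law under which $X_t\neq0$ for all $t>0$.
\item[(b)] The times $\tau_x^+$ are finite under every $\bP_{0,\theta}$, and there is a probability measure to which the law of the overshoot converges weakly as $x\to\infty$, uniformly in $\theta$.
\end{itemize}
The limit in \emph{(a)} is then the law of a self-similar Markov process with semigroup $(P_t)$.
\end{theorem}

At this level of generality no test on the radial part can replace (b). If $\xi_t=t$, condition (b) says that the arbitrary Markov process $\Theta$ converges to equilibrium.

\section{Applicability of the results}\label{sec:appl}

\subsection{Closed cones}
When $\cS$ is compact, the cycles can largely be eliminated from the criterion. Let $J$ have the law of $\xi_{\Gamma_1}$ under $\bP_{0,\pi}$, and define $\Psi_\pi$ by \eqref{Psi} with $J$ in place of $Y$.

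\begin{corollary}\label{cor:compact}
Let $\cS$ be compact and assume \emph{(h1)--(h4)}. Then $\pi$ is finite, and the following are equivalent:
\begin{itemize}
\item[(a)] a self-similar entrance law exists;
\item[(b)] $\PP_z$ converges in $\DD[0,\infty)$, as $z\to0$, to a law under which $X_t\ne0$ for all $t>0$;
\item[(c)] $\bE|J|<\infty$, $\bE J\ge0$ and $\bE\Psi_\pi(Y^+)<\infty$.
\end{itemize}
Given the first two conditions in \emph{(c)}, the third is implied by
\begin{equation}\label{onestep}
\bE\Psi_\pi(J^+)<\infty,
\end{equation}
which is automatic if $\bE J>0$ or $\bE(J^+)^2<\infty$. If one can take $\nu=\pi$ in Lemma \ref{lem:minor}, for instance if $\cS$ is finite, then \eqref{onestep} is also necessary.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:uniform}, $\cS$ is uniform. So $N$ has geometric tails, uniformly in the starting point, and $\pi$ is finite. Choose $c_1$ with $\bP_{0,\theta}(\Xi\le c_1)\ge1/2$ for all $\theta$. Applying \eqref{restart} at the first passage of $\xi$, or of $|\xi|$, above $y+c_1$ gives
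\begin{equation}\label{ottaviani}
\bP(D>y+c_1)\le2\bP(Y\ge y),\qquad\bP(\|\xi\|_R>y+c_1)\le2\bP(|Y|\ge y).
\end{equation}
Thus $\Tst(Y)$ and $\Tst(D)$ are equivalent. By Theorems \ref{thm:main} and \ref{thm:equiv} and Lemma \ref{lem:TY}, both (a) and (b) are equivalent to $\Tst(Y)$.

Let $J_j$ be the increment of $\xi$ over the $j$th step. If some $j\le N$ has $|J_j|>2y$, then $\|\xi\|_R>y$. After the first such $j$, the mean number of remaining steps is bounded. So \eqref{cycle} and \eqref{ottaviani} give
\begin{equation}\label{JY}
\bP(|J|>2y+2c_1)\le c\,\bP(|Y|\ge y)\qquad(y\ge0).
\end{equation}
In the other direction, let $\Phi\ge0$ be non-decreasing with $\Phi(\lambda y)\le\lambda^2\Phi(y)$ for $\lambda\ge1$. Since $\sum k^{-2}<2$, we have $Y^+\le2\max_{j\le N}(N-j+1)^2J_j^+$. Therefore $\Phi(Y^+)\le4\sum_{j\le N}(N-j+1)^4\Phi(J_j^+)$. On $\{j\le N\}$, the conditional mean of $(N-j+1)^4$ given the first $j$ steps is bounded. By \eqref{cycle}, and by the same argument for $|Y|$,
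\begin{equation}\label{YJ}
\bE\Phi(Y^+)\le c\,\bE\Phi(J^+),\qquad\bE\Phi(|Y|)\le c\,\bE\Phi(|J|),
\end{equation}
where $c$ does not depend on $\Phi$.

By \eqref{JY} and \eqref{YJ}, $Y$ is integrable if and only if $J$ is, and then $m=c_0\bE J$ by \eqref{cycle}. Neither variable vanishes identically, by (h2). The same two bounds show that $\bE\phi_y(Y)$ and $\bE\phi_y(J)$ are comparable for $y\ge1$, and hence so are $\Psi$ and $\Psi_\pi$. With Lemma \ref{lem:degenerate}, this shows that (c) is equivalent to $\Tst(Y)$. The sufficiency of \eqref{onestep} is \eqref{YJ} with $\Phi=\Psi_\pi$. It is automatic in the stated cases because $\Psi_\pi(y)\le y/\bE J$ when $\bE J>0$, and $\Psi_\pi(y)\le cy^2$ for $y\ge1$. Finally, if $\nu=\pi$, then $D\ge J_1$ and $J_1$ has the law of $J$, so $\Tst(D)$ implies \eqref{onestep}.
\end{proof}

\begin{example}
Let $d\ge2$, and let $X$ be the diffusion on $\R^d\setminus\{0\}$ with generator $\frac12\sum a_{ij}(\arg z)\partial_{ij}+|z|^{-1}b(\arg z)\cdot\nabla$, where $a$ and $b$ are smooth and $a$ is positive definite. Here $\alpha=2$ and the MAP is an elliptic diffusion, so (h1)--(h4) hold and $J$ has all moments. By It\^o's formula, $\xi$ has drift $\beta(\Theta)$, where
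\[
\beta(\theta)=\tfrac12\operatorname{tr}a(\theta)-\theta\cdot a(\theta)\theta+b(\theta)\cdot\theta.
\]
So the conditions of Corollary \ref{cor:compact} hold if and only if $\int\beta\,d\pi\ge0$. The case of equality, which contains planar Brownian motion, lies outside \cite{KRSY}.
\end{example}

\subsection{Sharpness}
Condition \eqref{onestep} is the natural analogue of the test in \cite{DDK}, and one might expect it to be necessary for all closed cones. The first example shows that it is not. In this subsection $\theta_0,\theta_1,\dots$ are distinct points of the circle, $\cS=\{\theta_k:k\ge0\}$, and $B$ is an independent Brownian motion.

\begin{example}
Let $\theta_k\to\theta_0$, so that $\cS$ is compact. From every state, and for each $k\ge1$, let $\Theta$ jump to $\theta_k$ at rate $k^{-5/2}$ while $\xi$ jumps by $-k$. From $\theta_k$, $k\ge1$, let $\Theta$ also jump to $\theta_0$ at rate $1/\log(k+1)$ while $\xi$ jumps by $+k$. Add $B_t+bt$ to $\xi$, with $b$ chosen so that $\bE J=0$. This MAP is Feller and satisfies (h1)--(h4), and $\pi(\theta_k)$ has order $k^{-5/2}$.

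Take $C=\{\theta_0\}$ and $\nu=\delta_{\theta_0}$. Each upward jump cancels the jump before it, so $D\le\sup_{t\le R}(B_t+bt)$ has all moments. Hence $\PP_z\to\PP_0$. However, $\bP(|J|>y)=O(y^{-3/2})$ gives $\Psi_\pi(y)\ge cy^{3/2}$ for $y\ge1$. Also $\bP_{0,\theta_k}(\xi_{\Gamma_1}>k/2)\ge c/\log(k+1)$. Therefore $\bE\Psi_\pi(J^+)\ge c\sum_k1/(k\log(k+1))=\infty$.
\end{example}

In the remaining examples $\theta_k\to\theta_\infty\notin\cS$, so that $\cS$ is discrete.

\begin{example}\label{ex:angle}
The restriction on $\arg z$ cannot be removed. Let $\xi_t=t+B_t$. Independently, for $k\ge1$, let $\Theta$ jump from $\theta_k$ to $\theta_{k-1}$ at rate $1$, and from $\theta_0$ to $\theta_k$ at rate $2^{-k}$. This MAP is Feller, and $\pi(\theta_k)=2^{1-k}\pi(\theta_0)$ for $k\ge1$. The reversed chain jumps to $\theta_0$ at rate $1/2$ from every other state, which gives the minorisation (a4) of \cite{KRSY}. The ladder height, ladder time and excursion lengths are those of a Brownian motion with positive drift. The ladder modulator is the irreducible chain $\Theta$ run at the independent passage times of $\xi$. So all of (a1)--(a8) in \cite{KRSY} hold.

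Now let $z_k=e^{-k}\theta_{k^2}$, which tends to $0$. The MAP passes level $0$ at a time of order $k$, when $\Theta$ has made only $O(k)$ jumps. So the angle at exit from the unit ball tends to $\theta_\infty$ in probability. Under $\PP_0$ that angle lies in $\cS$. By Lemma \ref{lem:cont} below, $\PP_{z_k}$ does not converge to $\PP_0$. This is why the reduction to compact $\cS$ in the proof of \cite[Lemma 9.3]{KRSY} has to be regarded as a hypothesis.
\end{example}

\begin{example}
Neither of $\Tst(\log I)$ and $\Tst(D)$ implies the other. At $\theta_0$, let $\xi$ grow at unit speed and let $\Theta$ jump to $\theta_k$ at rate $k^{-2}$, for each $k\ge1$. At $\theta_k$, let $\xi$ stay constant and let $\Theta$ return to $\theta_0$ at rate $q_k$. Take $C=\{\theta_0\}$ and $\nu=\delta_{\theta_0}$. In both versions below the MAP is non-lattice and $Y$ is the time that the cycle spends at $\theta_0$. So $0<m<\infty$ and $\Psi(y)$ has order $y$.

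First let $q_k=e^{\alpha k}$, and let $\xi$ jump by $+k$ on entering $\theta_k$ and by $-k$ on leaving it. Then $\sum_k\pi(\theta_k)e^{\alpha k}<\infty$, so $\bE[e^{-\alpha Y}I]<\infty$ by \eqref{cycle}, and $\Tst(\log I)$ holds. But $\bP(D\ge k)\ge c/k$. The entrance law exists and attracts the process, yet $\limsup_{t\downarrow0}|X_t|=\infty$ under $\PP_0$.

Next let $q_k=e^{-k}$, and let $\xi$ have no jumps. Then $D=Y$, and the overshoot equals $(0,\theta_0)$ at every positive level. But $\bP(\log I\ge k)\ge c/k$, so there is no self-similar entrance law. Thus $\pi$ must be finite in Theorem \ref{thm:equiv}, and $\cS$ must be compact in Theorem \ref{thm:closed}.
\end{example}

\subsection{Open problems}
When $m=0$ we obtain $\PP_0$ from the stationary ladder chain, but we have no closed formula like \eqref{formula}. We also do not treat anisotropic stable processes conditioned to stay in a cone, a problem posed in \cite{KRSY}. There one must first construct the conditioned process and check (h1) for it.

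\section{Construction of the entrance law}\label{sec:constr}

Assume $\Tst(\log I)$ until further notice. By Lemma \ref{lem:TY}, the results of Section \ref{sec:over} apply. Since $\sup_nS_n=\infty$, \eqref{duration} and the conditional Borel--Cantelli lemma give $A_\infty=\infty$ almost surely. Put
\[
T_b=A_{R_{\sigma_b}},\qquad X^{(b)}=(X_{T_b+t})_{t\ge0}.
\]
The cycles with index $n<\sigma_b$ cover $[R_0,R_{\sigma_b}]$. Hence
\begin{equation}\label{before}
T_b-A_{R_0}\le e^{\alpha L}\sum_{n<\sigma_b}e^{\alpha S_n}I_n,\qquad
\sup_{A_{R_0}\le t\le T_b}|X_t|^\alpha\le e^{\alpha L}\Big(e^{\alpha S_0}+\sum_{n<\sigma_b}e^{\alpha(S_n+D_n)}\Big).
\end{equation}
Under $\PP_z$, the initial piece satisfies $A_{R_0}\le|z|^\alpha\,\Xi e^{\alpha\Xi}$ and $\sup_{t\le A_{R_0}}|X_t|\le|z|e^\Xi$. Apply Proposition \ref{prop:suff} with $W=\alpha^{-1}\log I$ and with $W=D$. For every uniform set $K$ and every $\eps>0$, we get
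\begin{gather}
\lim_{b\to-\infty}\ \limsup_{z\to0,\ \arg z\in K}\PP_z(T_b>\eps)=0,\label{smalltime}\\
\lim_{b\to-\infty}\ \limsup_{z\to0,\ \arg z\in K}\PP_z\Big(\sup_{t\le T_b}|X_t|>\eps\Big)=0\qquad\text{if $\Tst(D)$ holds.}\label{smallsup}
\end{gather}
For a bounded measurable functional $F$, let $f_b(y,\theta)=\bQ_{b+y,\theta}[F(X_{A_{R_0}+\cdot})]$. The Markov property of the embedded walk and translation invariance give
\begin{equation}\label{after}
\EE_{e^x\theta}F(X^{(b)})=\bE_{0,\theta}f_b(O_{b-x}).
\end{equation}

\begin{proposition}\label{prop:constr}
There is a self-similar entrance law. On a space carrying the corresponding process there are times $T_b>0$, decreasing to $0$ as $b\to-\infty$, such that $\EE_0F(X_{T_b+\cdot})=\rho(f_b)$ for every bounded measurable $F$. If $\Tst(D)$ holds, then $X_t\to0$ almost surely as $t\downarrow0$.
\end{proposition}

\begin{proof}
Let $\bQ^b=\int\rho(dy,d\theta)\,\bQ_{b+y,\theta}$. Let $\gamma_b$ be the map that deletes the part of a marked path before $R^-_{\sigma_b}$. For $a<b$ we have $\gamma_b\circ\gamma_a=\gamma_b$, and the invariance of $\rho$ shows that $\gamma_b$ maps $\bQ^a$ to $\bQ^b$. Kolmogorov's theorem on standard Borel spaces, applied along the negative integers, gives marked paths $\omega^b$ of law $\bQ^b$ with $\omega^b=\gamma_b\omega^a$ for $a<b$.

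Let $X^{(b)}$ be the Lamperti--Kiu transform of $\omega^b$ from the end of its first step onwards. For $a<b$ we have $X^{(b)}=X^{(a)}_{T_{a,b}+\cdot}$, where $T_{a,b}$ is the value of $T_b-A_{R_0}$ for $\omega^a$. By \eqref{before} and Proposition \ref{prop:suff}, the variables $e^{-\alpha b}T_{a,b}$ are tight. So the increasing limit $T_b=\lim_{a\to-\infty}T_{a,b}$ is finite. It is positive, because $\bQ^a(\sigma_b=0)\to0$ as $a\to-\infty$. As $T_b=T_a+T_{a,b}$, we also have $T_a\downarrow0$. Thus $X_{T_b+t}=X_t^{(b)}$ defines a c\`adl\`ag process on $(0,\infty)$ with values in $\cH$, and $\EE_0F(X_{T_b+\cdot})=\rho(f_b)$.

Adding $x$ to $\xi$ maps $\bQ^b$ to $\bQ^{b+x}$. So the law of $X$ is scale invariant. Next, $R_{\sigma_b}$ is a stopping time for $\omega^a$. Given the part of $\omega^a$ before it, $X^{(b)}$ has law $\PP_{X_{T_b}}$. Letting $a\to-\infty$, the same is true given the whole past, which determines $T_b$ and $(X_t)_{t\le T_b}$. Hence $X$ has the Markov property at a fixed time $t$, with semigroup $(P_s)$, on the event $\{T_b\le t\}$. These events increase to an event of probability one. The marginals of $X$ therefore form a self-similar entrance law.

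Under $\Tst(D)$, the second bound in \eqref{before} shows in the same way that $e^{-b}\sup_{t\le T_b}|X_t|$ is tight. So $X_t\to0$ as $t\downarrow0$.
\end{proof}

Let $(\mu_t)$ be the entrance law just constructed, and let $Vf(z)=\EE_z\int_0^\infty e^{-t}f(X_t)\,dt$.

\begin{lemma}\label{lem:cesaro}
For every $\theta\in\cS$ and every bounded measurable $f$ on $\cH$,
\begin{equation}\label{cesaro}
\lim_{B\to\infty}\frac1B\int_{-B}^0Vf(e^x\theta)\,dx=\int_0^\infty e^{-t}\mu_t(f)\,dt.
\end{equation}
Moreover, $(\mu_t)$ is the only self-similar entrance law.
\end{lemma}

\begin{proof}
Let $F(\omega)=\int_0^\infty e^{-t}f(\omega(t))\,dt$. By \eqref{after} and Proposition \ref{prop:over}(i), the average of $\EE_{e^x\theta}F(X^{(b)})$ over $x\in[-B,0]$ tends to $\EE_0F(X^{(b)})$. Also $|F(X)-F(X^{(b)})|\le2\|f\|_\infty(T_b\wedge1)$. Letting $b\to-\infty$ and using \eqref{smalltime} proves \eqref{cesaro}.

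If $(\mu_t')$ is a self-similar entrance law, then
\[
\int_0^\infty e^{-t}\mu'_{t+e^{\alpha x}}(f)\,dt=\int\mu_1'(dz)\,Vf(e^xz).
\]
Average over $x\in[-B,0]$ and let $B\to\infty$. This gives $\int e^{-t}\mu_t'\,dt=\int e^{-t}\mu_t\,dt$. By scaling, the same holds with $e^{-qt}$ for every $q>0$. Both families are weakly continuous in $t$, so they coincide.
\end{proof}

We now drop the assumption $\Tst(\log I)$.

\begin{proposition}\label{prop:converse}
If a self-similar entrance law exists, then $\Tst(\log I)$ holds. If in addition $\PP_0(\limsup_{t\downarrow0}|X_t|<\infty)>0$, then $\Tst(D)$ holds.
\end{proposition}

\begin{proof}
Let $(\mu_t)$ be the entrance law. Start the MAP so that $X_0$ has law $\mu_1$. Then $X_t$ has law $\mu_{1+t}$ and $A_\infty=\infty$. For $a>0$, consider the stopping time $s=\varphi(e^{\alpha a}-1)$. The law of $(\xi_s-a,\Theta_s)$ does not depend on $a$. By \eqref{restart}, for each $\eps>0$ there is $K$ such that, for all $a>0$, with probability at least $1-\eps$ some index $n$ satisfies
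\[
S_n>a-K,\qquad A_{R_n}\le Ke^{\alpha a}.
\]
Taking $a=b+K$ shows that every $\sigma_b$ is finite and that $e^{-\alpha b}A_{R_{\sigma_b}}$ is tight as $b\to\infty$. Now
\[
A_{R_{\sigma_b}}\ge e^{\alpha(S_{\sigma_b}-L)}(R_{\sigma_b}-R^-_{\sigma_b}),\qquad A_{R_{\sigma_b}}\ge\max_{n<\sigma_b}e^{\alpha(S_n-L)}I_n.
\]
The first inequality and \eqref{duration} show that $S_{\sigma_b}-b$ is tight. The second gives \eqref{nohigh} for $W=\alpha^{-1}\log I$. Proposition \ref{prop:nec} yields $\Tst(\log I)$.

For the second assertion, let $p>0$ be the given probability. Realise the process above as $(X_{1+t})_{t\ge0}$ under $\PP_0$. Choose $K$ so that $1+A_{R_{\sigma_b}}\le Ke^{\alpha b}$ with probability at least $1-p/4$, for all large $b$. On this event,
\[
\max_{n<\sigma_b}e^{S_n+D_n}\le e^L\sup_{0<t\le Ke^{\alpha b}}|X_t|.
\]
By scaling, the supremum has the law of $e^b\sup_{0<t\le K}|X_t|$, and the last factor is finite with probability $p$. So \eqref{nohigh} holds for $W=D$, and Proposition \ref{prop:nec} applies again.
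\end{proof}

\section{Convergence to the entrance law}\label{sec:conv}

The first lemma is a variant of the convergence lemma in \cite[Section 2.1]{DDK}.

\begin{lemma}\label{lem:approx}
Let $X^j$ be c\`adl\`ag processes on $[0,\infty)$, and let $X$ be a c\`adl\`ag process on $(0,\infty)$. Let $T_b^j\ge0$ and $T_b>0$ be random times with $T_b\to0$ almost surely as $b\to-\infty$. Suppose that $X^j_{T_b^j+\cdot}\to X_{T_b+\cdot}$ in law in $\DD[0,\infty)$ for each $b$, and that
\[
\lim_{b\to-\infty}\limsup_{j\to\infty}\PP(T_b^j>\eps)=0\qquad\text{for all }\eps>0.
\]
Then $X^j\to X$ in law in $\DD(0,\infty)$. If also $X_{0+}=0$, and the displayed condition holds with $\sup_{t\le T_b^j}|X^j_t|$ in place of $T_b^j$, then the convergence holds in $\DD[0,\infty)$.
\end{lemma}

\begin{proof}
As $b\to-\infty$, $X_{T_b+\cdot}\to X$ almost surely in the relevant space. Weak convergence on that space is metrisable. So we can choose $b_j\to-\infty$ so slowly that, with $t_j=T^j_{b_j}$, we have $X^j_{t_j+\cdot}\to X$ in law and $t_j\to0$ in probability. In the second case we can also arrange that $\sup_{t\le t_j}|X^j_t|\to0$ in probability.

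By Skorokhod's representation theorem it suffices to argue path by path. A time shift that tends to $0$ does not affect limits in $\DD(0,\infty)$. In the second case we also have $\lim_{\eps\downarrow0}\limsup_j\sup_{t\le\eps}|X_t^j|=0$, which extends the convergence to $\DD[0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:cont}\mbox{}
\begin{itemize}
\item[(i)] Let $Q$ be a law on $\DD[0,\infty)$ carried by unbounded paths. For Lebesgue-a.e.\ $r>0$, the time $\tau_r^\ominus$, the positions $X_{\tau_r^\ominus-}$ and $X_{\tau_r^\ominus}$, and the path $X_{\tau_r^\ominus+\cdot}$ are $Q$-a.s.\ continuous functions of the path. If $Q$ is scale invariant, this holds for every $r$.
\item[(ii)] If \emph{(h3)} holds and $A_\infty=\infty$ almost surely from every starting point, then $z\mapsto\PP_z$ is weakly continuous on $\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix a path. Exclude the countably many values that the running supremum of its norm takes at time $0$, on a non-degenerate interval, or just before or at a jump time. For any other $r$, the exit time is continuous at this path. Moreover, the path is either continuous at its exit time or jumps strictly across level $r$ there. In both cases the positions and the shifted path are continuous as well; compare \cite[Section VI.2]{JS}. Now use Fubini's theorem and, for the last claim, scaling.

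(ii) If paths of the MAP converge to a path with $A_\infty=\infty$, then the clocks $A$ converge locally uniformly to a homeomorphism of $[0,\infty)$. So do their inverses. Hence \eqref{LK} is continuous at such paths; see also \cite[Lemma 6.1]{KRSY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence, uniqueness and (i) are Propositions \ref{prop:constr} and \ref{prop:converse} and Lemma \ref{lem:cesaro}.

Assume (h2), and let $F$ be bounded and continuous on $\DD[0,\infty)$. Changing $y$ in the definition of $f_b$ only rescales the path, and rescaling is continuous on $\DD[0,\infty)$. So $f_b(y,\theta)$ is continuous in $y$. By \eqref{after} and Proposition \ref{prop:over}(ii), $\EE_zF(X^{(b)})\to\rho(f_b)=\EE_0F(X^{(b)})$ as $z\to0$ with $\arg z$ in a uniform set. Lemma \ref{lem:approx}, with \eqref{smalltime} and \eqref{smallsup}, now gives (ii) and the Skorokhod convergence in (iii). The rest of (iii) follows from Lemma \ref{lem:cont}(i) and \eqref{LK}, since under $\PP_0$ both exit positions lie in $\cH$.

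For (iv), take $\lambda$, $g$ and $\theta$ as in \eqref{lattice}, and put $G(z)=|z|^{i\lambda}g(\arg z)$. Under $\PP_{e^x\theta}$, almost surely, $G(X_t)=e^{i\lambda x}g(\theta)$ for almost every $t$. Hence
\[
V(Gf)(e^x\theta)=e^{i\lambda x}g(\theta)\,Vf(e^x\theta).
\]
Suppose that the law of $X_1$ under $\PP_{r\theta}$ converges as $r\to0$. By scaling, so does that of each $X_t$. Then $Vf(e^x\theta)$ converges as $x\to-\infty$ for every bounded continuous $f$ on $\R^d$, so the averages of the right side over $[-B,0]$ tend to $0$. By \eqref{cesaro}, $\int_0^\infty e^{-t}\mu_t(Gf)\,dt=0$ for all such $f$. This is impossible because $|G|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Assume (d). By Lemma \ref{lem:degenerate}, $\Tst(D)$ holds. We have $\log^+I\le\alpha D+\log^+R$, $\bE R<\infty$, and $\Psi(y)\le cy^2$ for $y\ge1$. So $\Tst(\log I)$ holds too. Theorem \ref{thm:main} and Lemma \ref{lem:uniform} give (a), with limit $\PP_0$.

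Assume (a). The limit along a ray is scale invariant. Under it, $\sup_t|X_t|$ is positive and has a scale-invariant law, so it is infinite. By Lemma \ref{lem:cont}(i), the exit position from the unit ball converges to a law carried by $\cH$. In particular $\bP_{0,\theta}(\tau_x^+<\infty)$ tends to $1$, and by monotonicity it equals $1$. This is (b), which implies (c).

Assume (c), and apply \eqref{restart} at $s=\tau_a^+$. Since compact sets are uniform, for each $\eps>0$ there is $K$ with the following property. For all large $a$, with probability at least $1-\eps$, some index $n$ satisfies $S_n>a-K$ and $\sup_{t\le R_n}\xi_t\le a+K$. Taking $a=b+K$ verifies the hypotheses of Proposition \ref{prop:nec} with $W=D$. This gives (d).

Now let $\cS$ be compact. By scale invariance, $\PP_0$ has no fixed times of discontinuity. So $P_tf(z)\to\mu_t(f)$ as $z\to0$ for bounded continuous $f$. For a process as in the statement, apply the Markov property at time $\eps$ and let $\eps\downarrow0$. Its marginals are then $\mu_t$, so its law is $\PP_0$.

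If the MAP is Feller, it is quasi-left continuous. Since $\varphi(t)$ is predictable, no $\PP_z$ has a fixed time of discontinuity. With Lemma \ref{lem:cont}(ii), this shows that $P_tf$ is continuous on $\cH\cup\{0\}$ for $f\in C_0(\cH\cup\{0\})$. Next, $P_tf(r\theta)=\EE_\theta f(rX_{tr^{-\alpha}})$, and by (h3) $\sup_\theta\bP_{0,\theta}(\|\xi\|_\eps>1)\to0$ as $\eps\downarrow0$. So $P_tf$ vanishes at infinity. Finally, $P_tf\to f$ pointwise as $t\downarrow0$ by right continuity. This is the Feller property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
By stationarity, $\bE_{0,\pi}\|\xi\|_{\Gamma_1}<\infty$ and $\bE_{0,\pi}\xi_{\Gamma_1}=v$. So \eqref{cycle} gives $\bE\|\xi\|_R<\infty$, $\bE R<\infty$ and $m=c_0v>0$. Since $\Psi(y)\le y/m$, both $\Tst(D)$ and $\Tst(\log I)$ hold.

Let $\vartheta_s$ be the time shift of the two-sided MAP, followed by recentring of $\xi$. It preserves $\overline\bP$, and is ergodic by (h1). Hence $\xi_s/s\to v$ as $s\to\pm\infty$. So $\cI<\infty$, and $\log\overline A_s\sim\alpha vs$ as $s\to+\infty$. From the definitions,
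\[
\cI\circ\vartheta_s=e^{-\alpha\xi_s}\overline A_s,\qquad(\mathsf s_{\cI}\overline X)\circ\vartheta_s=\mathsf s_{\overline A_s}\overline X,\qquad d\log\overline A_s=\frac{ds}{\cI\circ\vartheta_s}.
\]
Let $Q(\Phi)$ be the right side of \eqref{formula}. For bounded $\Phi\ge0$, the substitution $u=\overline A_s$ and the ergodic theorem give
\[
Q(\Phi)=\lim_{T\to\infty}\frac1{\log T}\int_1^T\Phi(\mathsf s_u\overline X)\,\frac{du}u\qquad\overline\bP\text{-a.s.}
\]
This shows that $Q$ is a probability measure and that it is invariant under every $\mathsf s_u$. The variable $\cI$ depends only on the MAP before time $0$. So under $Q$, given the path up to time $1$, the later path has law $\PP_{X_1}$. By scale invariance the same holds at every positive time. Thus $Q$ comes from a self-similar entrance law, and $Q=\PP_0$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
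That (a) implies (b) follows from Lemma \ref{lem:cont}(i), as in the proof of Theorem \ref{thm:equiv}. Assume (b), and let $\varrho$ be the limit law of the overshoot.

By (h3) there is $\eps>0$ with $\bP_{0,\theta}(\|\xi\|_\eps\le1)\ge1/2$ for all $\theta$. Since $\xi$ is positive at arbitrarily large times, it follows that $A_\infty=\infty$ almost surely.

The main point is that exit times from balls are automatically under control. The event $\{\sup_{s<t}\xi_s>1\}$ is open. So its $\bP_{0,\theta}$-probability is lower semicontinuous in $\theta$, and it increases to $1$ with $t$. By compactness there is $t_0$ for which this probability is at least $e^{-\alpha/2}$ for all $\theta$. From any level in $[-k,0]$, we then have $\tau_0^+\le kt_0$ with probability at least $e^{-\alpha k/2}$. So the mean time that $\xi$ spends in $[-k,0]$ before $\tau_0^+$ is at most $kt_0e^{\alpha k/2}$. By \eqref{LK} and scaling, for all $z\in\cH$ and $r>0$,
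\begin{equation}\label{exit}
\EE_z\tau_r^\ominus\le r^\alpha\sum_{k\ge1}e^{-\alpha(k-1)}kt_0e^{\alpha k/2}=c\,r^\alpha.
\end{equation}

Let $\gamma_b$ now denote the shift of a path of $X$ by $\tau^\ominus_{e^b}$, and put $\PP^b=\int\varrho(dy,d\theta)\,\PP_{e^{b+y}\theta}$. By (b) and Lemma \ref{lem:cont}(ii), the law of $\gamma_bX$ under $\PP_z$ tends to $\PP^b$ as $z\to0$. By Lemma \ref{lem:cont}(i), $\gamma_{a+u}$ therefore maps $\PP^a$ to $\PP^{a+u}$ for almost every $u>0$. The set of such $u$ does not depend on $a$, by scaling, and it is closed under addition. So it is all of $(0,\infty)$.

As in the proof of Proposition \ref{prop:constr}, Kolmogorov's theorem gives paths $X^{(b)}$ of law $\PP^b$ with $X^{(b)}=\gamma_bX^{(a)}=X^{(a)}_{T_{a,b}+\cdot}$ for $a<b$. By \eqref{exit}, $T_b=\lim_{a\to-\infty}T_{a,b}$ has mean at most $ce^{\alpha b}$. It is positive because $X_0^{(a)}\to0$ in probability as $a\to-\infty$. The same gluing then yields a self-similar Markov process $X$ on $(0,\infty)$, with values in $\cH$ and semigroup $(P_t)$. It satisfies $|X_t|\le e^b$ for $t<T_b$, so $X_{0+}=0$.

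Finally, let $z_j\to0$ and apply Lemma \ref{lem:approx} with $T_b^j=\tau^\ominus_{e^b}$ under $\PP_{z_j}$. The condition on the times is \eqref{exit}. The supremum of $|X|$ up to $\tau^\ominus_{e^b}$ equals $|X_{\tau^\ominus_{e^b}}|$, and by (b) this converges in law to $e^b$ times a fixed finite random variable. So the condition on the suprema holds as well, and (a) follows.
\end{proof}

\end{document}
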